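\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bip}{\operatorname{Bip}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\rank}{\operatorname{rk}}

\begin{document}

\title{Strict weak orders and the poset of bipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation is bipartitional if both it and its complement are
transitive. Hetyei and Krattenthaler proved, by discrete Morse theory,
that the proper part of the poset of bipartitional relations on $n$
elements has the homotopy type of an $(n-2)$-sphere. We give a short
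proof that exhibits the sphere. It consists of the nonempty strict weak
orders, and a homotopy inverse to its inclusion sends a chain of
relations to the union of their strict parts. We also give short proofs
of their results on intervals, on the M\"obius function, and on the
graded lattice structure, and we record the homotopy type of every
interval. The topological tool that replaces Morse theory is the fact
that comparable order-preserving maps are homotopic.
\end{abstract}

\maketitle

\section{Introduction}

The {\it ordered partitions} of an $n$-element set $X$ into at least two
blocks are the nonempty faces of a familiar $(n-2)$-sphere, the
barycentric subdivision of the boundary of a simplex. Viewed as
relations on $X$, ordered partitions are known as {\it strict weak
orders} (cf.\ \cite{Ovch} for this point of view). They belong to the
larger class of {\it bipartitional relations}, which arose in the work
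of Foata and Zeilberger \cite{FZ} on statistics of words, and which Han
\cite{Han} identified as the transitive relations with transitive
complement.

Hetyei and Krattenthaler \cite{HK} studied the set $\Bip(X)$ of these
relations under inclusion. Their main theorem states that the order
complex of $\Bip(X)\setminus\{\emptyset,X\times X\}$ is homotopy
equivalent to an $(n-2)$-sphere. They also showed that $\Bip(X)$ is a
graded lattice of rank $3n-2$, that its ``regular'' intervals are
products of Boolean lattices and bipartition lattices, and that all
other intervals have contractible order complexes. To obtain the
topological results, they cover $\Bip(X)$ by $n!$ distributive lattices,
list these by the Johnson--Trotter algorithm, refine the list to one of
all maximal chains, and find the critical cells of the resulting
Babson--Hersh matching \cite{BH}. We know of no other proof in the
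literature. Santocanale and Wehrung \cite{SW} have since developed the
lattice theory of $\Bip(X)$. They show, among other things, that it is
not semidistributive for $n\ge3$, so that McConville's theorem \cite{McC}
on intervals in semidistributive lattices does not apply.

We prove the main theorem by showing that the inclusion of the sphere of
ordered partitions is a homotopy equivalence (see
Theorem~\ref{T_sphere}). A homotopy inverse is given, on the barycentric
subdivision, by the formula
\begin{equation}\label{E_intro}
c\longmapsto\{(x,y):\ (x,y)\in U\text{ and }(y,x)\notin U
\text{ for some }U\text{ in the chain }c\}.
\end{equation}
The verification needs neither the lattice property, nor the cover
relations, nor any enumeration of chains. A second formula contracts the
irregular intervals (see Theorem~\ref{T_irreg}). To cover the remaining
results quoted above, we reprove the factorization of regular intervals
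(see Proposition~\ref{P_reg}) and obtain the rank function as a
by-product (see Theorem~\ref{T_graded}). The homotopy type of the
regular intervals, which is left open in \cite{HK}, then follows from a
standard product formula (see Corollary~\ref{C_all}).

No result of \cite{HK} is used in our proofs, but several ideas come
from there. For a maximal chain $c$, the relation \eqref{E_intro} is the
linear order of \cite[Prop.~6.3]{HK}, which serves in that paper to sort
the maximal chains into groups. Our observation is that the construction
makes sense for every chain, and that it is then itself the required
homotopy equivalence. The definition of regularity, the idea of
factoring regular intervals along blocks, and the formulas for the join
and the rank are also those of \cite{HK}. The topological technique is
standard and goes back to Quillen \cite[\S1]{Quillen}. Bouc \cite{Bouc}
has used Quillen's methods to prove analogous results for the poset of
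all partial orders on $X$, where an $(n-2)$-sphere appears as well.

Sections~\ref{sec:def} and~\ref{sec:top} contain the preliminaries on
relations and on order complexes, respectively. The main theorem is
proved in Section~\ref{sec:main}. Section~\ref{sec:int} treats
intervals, and Section~\ref{sec:rank} deals with joins, ranks, and the
M\"obius function.

\section{Bipartitional relations and their strict parts}
\label{sec:def}

Throughout, $X$ is a set with $n\ge1$ elements. For a relation
$U\subseteq X\times X$ we write $xUy$ for $(x,y)\in U$, and $U|_A$ for
$U\cap(A\times A)$. We call $U$ {\em cotransitive} if its complement is
transitive, that is, if for all $x,y,z\in X$,
$$xUz\quad\text{implies}\quad xUy\ \text{ or }\ yUz.$$
This form of the condition shows that {\em a union of cotransitive
relations is cotransitive}. We call $U$ {\em asymmetric} if $xUy$ and
$yUx$ never hold together, not even for $x=y$.

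\begin{definition}
A relation is {\em bipartitional} if it is transitive and cotransitive.
It is a {\em strict weak order} if it is asymmetric and cotransitive.
The poset $\Bip(X)$ consists of the bipartitional relations on $X$,
ordered by inclusion.
\end{definition}

A strict weak order $W$ is bipartitional: if $xWy$ and $yWz$, then
cotransitivity gives $xWz$ or $zWy$, and asymmetry excludes the latter.

We recall the classical bijection between strict weak orders $W$ and
ordered partitions $(B_1,\dots,B_k)$ of $X$ into nonempty blocks: $xWy$
holds exactly when the block of $x$ precedes the block of $y$. To recover
the blocks from $W$, note that being unrelated in both directions is an
equivalence relation. By cotransitivity, $xWy$ depends only on the
classes of $x$ and $y$, so $W$ orders the classes linearly.

The {\em strict part} of a relation $U$ is
$$s(U)=\{(x,y)\in U:\ (y,x)\notin U\}.$$
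The next lemma is a form of Han's structure theorem \cite[Th.~5]{Han}.
We include its proof.

\begin{lemma}\label{L_strict}
Let $U\in\Bip(X)$. Then $s(U)$ is a strict weak order, and for each of
its blocks $B$ the restriction $U|_B$ is $\emptyset$ or $B\times B$. In
particular, $s(U)$ is empty only if $U$ is $\emptyset$ or $X\times X$.
\end{lemma}

\begin{proof}
Clearly $s(U)$ is asymmetric. Let $(x,z)\in s(U)$ and
$(x,y)\notin s(U)$, so that $xUy$ fails or $yUx$ holds. If $xUy$ fails,
then $yUz$ holds by cotransitivity, and $zUy$ fails because it would
give $xUy$. If $yUx$ holds, then $yUz$ holds by transitivity, and $zUy$
fails because it would give $zUx$. In both cases $(y,z)\in s(U)$. Thus
$s(U)$ is cotransitive.

Let $x,y\in B$. Then $xUy$ and $yUx$ both hold or both fail. In the
first case $xUx$ and $yUy$ hold by transitivity, and in the second they
fail by cotransitivity. So $xUy$, $xUx$ and $yUy$ are equivalent for all
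$x,y\in B$, and $U|_B$ is empty or full. Finally, if $s(U)=\emptyset$,
then $X$ is the only block.
\end{proof}

\section{Homotopy equivalence via maps on chains}
\label{sec:top}

The {\em order complex} $\triangle(P)$ of a finite poset $P$ has the
chains of $P$ as its faces. We do not distinguish it from its geometric
realization, and we regard the empty complex as the sphere $S^{-1}$. An
order-preserving map induces a simplicial map of order complexes, which
we denote by the same symbol. The following basic fact is
\cite[1.3]{Quillen}; see also \cite[Th.~10.11]{Bj}.

\begin{lemma}[Order homotopy]\label{L_order}
If $f,g\colon P\to Q$ are order-preserving and $f(p)\le g(p)$ for all
$p\in P$, then the induced maps $\triangle(P)\to\triangle(Q)$ are
homotopic.
\end{lemma}

Let $\Ch(P)$ be the poset of nonempty chains of $P$, ordered by
inclusion. Then $\triangle(\Ch(P))$ is the barycentric subdivision of
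$\triangle(P)$, and we identify the two spaces.

\begin{lemma}\label{L_chain}
Let $Q$ be a subposet of $P$, and let $f\colon\Ch(P)\to Q$ be an
order-preserving map with $f(c)\le\max c$ for all $c$. Then the
inclusion $\iota\colon\triangle(Q)\to\triangle(P)$ is a homotopy
equivalence, with homotopy inverse $f$.
\end{lemma}

\begin{proof}
The order-preserving map $\max\colon\Ch(P)\to P$ induces a self-map of
$\triangle(P)$ that sends every closed simplex into itself. It is
therefore homotopic to the identity along straight lines. By
Lemma~\ref{L_order}, $\iota\circ f\simeq\max\simeq\mathrm{id}$ on
$\triangle(P)$. The same argument, applied to the restriction
$\Ch(Q)\to Q$ of $f$, gives $f\circ\iota\simeq\mathrm{id}$ on
$\triangle(Q)$.
\end{proof}

\section{The homotopy type of
$\Bip(X)\setminus\{\emptyset,X\times X\}$}
\label{sec:main}

We can now prove the main theorem \cite[Th.~9.3]{HK} in the following
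explicit form.

\begin{theorem}\label{T_sphere}
Let $P=\Bip(X)\setminus\{\emptyset,X\times X\}$, and let $Q$ be the
subposet of nonempty strict weak orders. Then the inclusion
$\triangle(Q)\to\triangle(P)$ is a homotopy equivalence, and
$\triangle(Q)$ is homeomorphic to $S^{n-2}$.
\end{theorem}

\begin{proof}
For $c\in\Ch(P)$ put
$$f(c)=\bigcup_{U\in c}s(U).$$
By Lemma~\ref{L_strict}, this is a union of nonempty cotransitive
relations, so it is nonempty and cotransitive. It is also asymmetric.
Indeed, $(x,y)\in s(U)$ and $(y,x)\in s(V)$ would give
$(x,y)\in U\setminus V$ and $(y,x)\in V\setminus U$, which is impossible
for members $U,V$ of a chain. Hence $f(c)\in Q$. Evidently $f$ is
order-preserving and $f(c)\subseteq\max c$, so Lemma~\ref{L_chain} gives
the first assertion.

The second assertion is classical. Let $F$ be the poset of nonempty
proper subsets of $X$. To $W\in Q$, with blocks $B_1,\dots,B_k$, assign
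the chain
$$\{B_1\cup\dots\cup B_i:\ 1\le i<k\}
=\{A\in F:\ A\times(X\setminus A)\subseteq W\}.$$
This is an order-preserving bijection $Q\to\Ch(F)$. Its inverse takes
the union of the sets $A\times(X\setminus A)$, so it preserves order as
well. As $F$ is the face poset of the boundary of an $(n-1)$-simplex,
$\triangle(Q)$ is the second barycentric subdivision of that boundary.
\end{proof}

\begin{example}
The passage to chains is needed because $s$ does not preserve order. On
$X=\{1,2,3\}$ take $U=\{1\}\times\{2,3\}$ and $V=\{1,2\}\times X$. Then
$U\subset V$, but $s(U)=U$ and $s(V)=\{1,2\}\times\{3\}$ are
incomparable. The map $f$ sends the edge $\{U,V\}$ to the path that runs
from $s(U)$ to $s(V)$ through their union, the linear order $1<2<3$.
\end{example}

\section{The two kinds of intervals in $\Bip(X)$}
\label{sec:int}

By the {\em blocks} of $U\in\Bip(X)$ we mean those of $s(U)$, in their
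order. As in \cite{FZ}, a block $B$ is {\em underlined} if
$U|_B=B\times B$. By Lemma~\ref{L_strict}, $xUy$ holds exactly when the
block of $x$ precedes that of $y$, or $x$ and $y$ share an underlined
block. If $U\subseteq V$, then every underlined block of $U$ lies in an
underlined block of $V$.

For relations $R$ and $R'$ on disjoint sets $A$ and $A'$, put
$$R\oplus R'=R\cup R'\cup(A\times A').$$
This relation on $A\cup A'$ is bipartitional if and only if $R$ and $R'$
are. Its blocks are then those of $R$ followed by those of $R'$.

We shall use two symmetries of $\Bip(X)$. {\em Transposition},
$U\mapsto\{(x,y):(y,x)\in U\}$, preserves inclusion and underlining, and
reverses the list of blocks. {\em Duality},
$U\mapsto U^*=\{(x,y):(y,x)\notin U\}$, reverses inclusion, keeps the
list of blocks, and exchanges underlined and nonunderlined blocks.

\begin{definition}[{\cite[Def.~10.1]{HK}}]
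An interval $[U,V]$ is {\em regular} if, whenever
$(x,x)\in V\setminus U$, the element $x$ has the same block in $U$ as in
$V$. We call the blocks arising in this way {\em switched}. All other
intervals are {\em irregular}.
\end{definition}

Both symmetries preserve regularity and switched blocks.

We start with the factorization of regular intervals
\cite[Prop.~10.2]{HK}. Along the way we keep track of a statistic that
will yield the rank function. Give each nonunderlined block the weight
$1$ and each underlined block $B$ the weight $3|B|-1$, and let $\rho(U)$
be the total weight of the blocks of $U$. Then $\rho$ is additive with
respect to $\oplus$, and $\rho(U^*)=3n-\rho(U)$. We write $\mathbf 2^m$
for the Boolean lattice of rank $m$.

\begin{proposition}\label{P_reg}
Let $[U,V]$ be a regular interval with switched blocks $D_1,\dots,D_t$.
Then, for some $m\ge0$,
\begin{equation}\label{E_reg}
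[U,V]\cong\mathbf 2^m\times\prod_{i=1}^t\Bip(D_i)
\quad\text{and}\quad
\rho(V)-\rho(U)=m+\sum_{i=1}^t(3|D_i|-2).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. Let $B$ and $C$ be the first blocks of $U$ and
$V$, respectively. One contains the other, since $x\in B\setminus C$ and
$y\in C\setminus B$ would give $(x,y)\in U\setminus V$. The assertion is
invariant under duality, so we may assume $B\subseteq C$. We claim that
$C$ is a union of initial blocks of $U$, and that the assertion holds
for $[U|_C,V|_C]$.

\medskip
{\sc Case 1.} $B=C$. If $C$ is not switched, then $U|_C=V|_C$. If it is
switched, then $[U|_C,V|_C]=\Bip(C)$, and $\rho$ increases by $3|C|-2$.

\medskip
{\sc Case 2.} $B\ne C$. As $B\times(C\setminus B)\subseteq U\subseteq V$,
the block $C$ is underlined in $V$. It is not a block of $U$, so
regularity forces $xUx$ for all $x\in C$. Thus every block of $U$
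meeting $C$ is underlined, and hence lies in $C$. These blocks, say $k$
in number, come first in $U$, because $U\subseteq V$ has no pair in
$(X\setminus C)\times C$. In any member of $[U|_C,V|_C]$, each of the $k$
blocks lies inside an underlined block, and no two of them appear in
reversed order. The members of the interval therefore correspond to the
ways of merging consecutive blocks, that is, to the subsets of the $k-1$
borders between them. So the interval is $\mathbf 2^{k-1}$, and $\rho$
increases by $k-1$.

\medskip
This proves the claim, and we are done if $C=X$. Otherwise put
$C'=X\setminus C$. Every $W\in[U,V]$ contains $C\times C'$ and avoids
$C'\times C$, so $W=W|_C\oplus W|_{C'}$. Hence
$$[U,V]\cong[U|_C,V|_C]\times[U|_{C'},V|_{C'}].$$
The second factor is regular, so the induction hypothesis and the
additivity of $\rho$ give \eqref{E_reg}.
\end{proof}

The next theorem is \cite[Th.~10.4]{HK}. Our proof is a conical
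contraction in the sense of \cite[1.5]{Quillen}.

\begin{theorem}\label{T_irreg}
If $[U,V]$ is irregular, then $\triangle([U,V]\setminus\{U,V\})$ is
contractible, and in particular nonempty.
\end{theorem}

\begin{proof}
Choose $x$ with $(x,x)\in V\setminus U$ whose blocks $B$ in $U$ and $C$
in $V$ differ. Duality exchanges the roles of $B$ and $C$, so we may
assume that there is a $y\in C\setminus B$. After transposing if
necessary, $y$ lies in a block of $U$ that comes after $B$. Let $A'$ be
the union of the blocks of $U$ after $B$, and let $A=X\setminus A'$.
Since $B$ is not underlined,
\begin{equation}\label{E_A}
A'=\{z\in X:\ xUz\}.
\end{equation}
Every $W\in[U,V]$ contains $A\times A'$, so that
$$r(W):=W\setminus(A'\times A)=W|_A\oplus W|_{A'}$$
is bipartitional. The map $r$ is order-preserving, and
$U\subseteq r(W)\subseteq W$.

If $W\ne U$, then $r(W)\ne U$. This is clear when $r(W)=W$. Otherwise
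$zWa$ holds for some $z\in A'$ and $a\in A$. By \eqref{E_A} we have
$xUz$, and hence $xWa$. So $(x,a)$ lies in $r(W)$, while by \eqref{E_A}
it does not lie in $U$. Moreover $r(V)\ne V$, because $x$ and $y$ share
the underlined block $C$, whence $(y,x)\in V\setminus r(V)$.

Thus $r$ maps $[U,V]\setminus\{U,V\}$ to itself, and $r(V)$ belongs to
this poset. Since
$$W\supseteq r(W)\subseteq r(V),$$
Lemma~\ref{L_order} shows that the identity is homotopic to a constant
map.
\end{proof}

\section{Joins, rank function, and M\"obius function}
\label{sec:rank}

So far we have used neither joins nor ranks. The following theorem
\cite[Th.~4.1, Th.~5.1, Cor.~5.3]{HK} now takes only a few lines.

\begin{theorem}\label{T_graded}
The poset $\Bip(X)$ is a graded lattice of rank $3n-2$, with rank
function $\rank=\rho-1$.
\end{theorem}

\begin{proof}
For $U,V\in\Bip(X)$, let $T$ be the transitive closure of the
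cotransitive relation $R=U\cup V$. Suppose $xTz$, and let $xRx'$ be the
first step of an $R$-path from $x$ to $z$. For any $y$ we have $xRy$ or
$yRx'$, and hence $xTy$ or $yTz$. So $T$ is bipartitional, and it is
clearly the join of $U$ and $V$. A finite poset with joins and a least
element is a lattice.

Let $V$ cover $U$. By Theorem~\ref{T_irreg} the interval $[U,V]$ is
regular, and the product in \eqref{E_reg} has just two elements. Hence
either $m=1$ and $t=0$, or $m=0$ and $t=|D_1|=1$. In both cases
$\rho(V)-\rho(U)=1$. Finally, $\rho(\emptyset)=1$ and
$\rho(X\times X)=3n-1$.
\end{proof}

For our last statement we quote two general facts. Let $L$ and $M$ be
finite posets, each with distinct least and greatest elements
$\widehat0$ and $\widehat1$, and let a bar indicate the removal of these
two elements. First, $\triangle(\overline{L\times M})$ is homeomorphic to
the suspension of the join
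$\triangle(\overline L)*\triangle(\overline M)$ \cite[Th.~5.1]{Walker}.
Second, by Hall's theorem \cite[Prop.~3.8.6]{Stanley},
$\mu_L(\widehat0,\widehat1)$ is the reduced Euler characteristic of
$\triangle(\overline L)$.

\begin{corollary}\label{C_all}
Let $U\subsetneq V$ in $\Bip(X)$. If $[U,V]$ is irregular, then
$\mu(U,V)=0$. If it is regular, with switched blocks $D_1,\dots,D_t$,
then $\triangle([U,V]\setminus\{U,V\})$ is homotopy equivalent to a
sphere of dimension
\begin{equation}\label{E_dim}
\rank(V)-\rank(U)-2-2\sum_{i=1}^t(|D_i|-1),
\end{equation}
and $\mu(U,V)=(-1)^{\rank(V)-\rank(U)}$.
\end{corollary}

\begin{proof}
If $\triangle(\overline L)\simeq S^{a-2}$ and
$\triangle(\overline M)\simeq S^{b-2}$, then the product formula gives
$\triangle(\overline{L\times M})\simeq S^{a+b-2}$. We have $a=1$ for
$L=\mathbf 2$, and $a=|D_i|$ for $L=\Bip(D_i)$ by
Theorem~\ref{T_sphere}. By the first half of \eqref{E_reg}, a regular
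interval thus yields a sphere of dimension $m+\sum_i|D_i|-2$. By the
second half, this number equals \eqref{E_dim}. The values of $\mu$
follow from this, Theorem~\ref{T_irreg}, and Hall's theorem.
\end{proof}

\end{document}
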